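# A Banach–Tarski obstruction to noncommutative sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Reyes asked whether the embedding $C(X)\subseteq\ell^\infty(X)$ extends to a functorial embedding of every C\*-algebra. We show that it does not. Every ring-valued functor extending $C(X)\mapsto\ell^\infty(X)$ vanishes on the CAR algebra, on $B(H)$ for infinite-dimensional $H$, and on every C\*-algebra containing the Jiang–Su algebra unitally. No continuity is assumed. We also show that an extension arising from an adjunction takes only residually finite-dimensional values, so profinite completion is optimal among such extensions. Finally, only type I algebras can be discretized faithfully, and the main obstruction also holds for the Zariski spectrum.

## 1. Introduction

We work in ZFC. Algebras, subalgebras and homomorphisms are unital unless stated otherwise. We write $\widehat C$ for the spectrum of $C$.

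Let $A$ be a C\*-algebra. Suppose that for each commutative C\*-subalgebra $C\subseteq A$ we have a map $\phi_C$ defined on functions on $\widehat C$. The family is *compatible* if
$$\phi_D(f\circ r)=\phi_C(f)$$
whenever $C\subseteq D$ and $r:\widehat D\to\widehat C$ is restriction.

Following [HR], a *compatible discretization* of $A$ is a $*$-homomorphism $\phi:A\to M$ into a C\*-algebra, together with a compatible family of $*$-homomorphisms $\phi_C:\ell^\infty(\widehat C)\to M$ extending $\phi|_C$. It is *faithful* if $\phi$ and all these $\phi_C$ are injective.

A *functorial discretization* is an endofunctor $F$ of the category $\mathbf{Cstar}$ of C\*-algebras, with natural maps $\eta_A:A\to F(A)$, which on commutative algebras is naturally isomorphic to $C\subseteq\ell^\infty(\widehat C)$. Each $\eta_A$ is then a compatible discretization. One thinks of $F(A)$ as the bounded functions on the noncommutative set underlying $A$.

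### Previous results

Reyes [R1] and van den Berg and Heunen [BH] showed that every functorial extension of the spectrum with values in sets or locales is empty on $M_3(\mathbb C)$. Discretizations were introduced to avoid this obstruction. Heunen and Reyes [HR] proved the following.

- Profinite completion is a functorial discretization. It is injective exactly on residually finite-dimensional (RFD) algebras, and it is faithful on subhomogeneous algebras.
- For $B(H)$ and certain other algebras, every discretization is zero if $M$ is an AW\*-algebra and the $\phi_C$ preserve arbitrary suprema of projections. There is a similar result for continuous maps from $\mathbb C^{\widehat C}$ to Hausdorff topological rings.

These obstructions depend on infinite sums. Their Question 2.6 asks whether, without such a requirement, every C\*-algebra has an injective or faithful compatible discretization. To my knowledge this question has remained open.

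Kornell [K1] posed the problem of finding a category in which every C\*-algebra has an enveloping algebra, with $\ell^\infty(X)$ enveloping $C(X)$. He obtained a positive answer for separable algebras in a model of set theory without the axiom of choice. He later developed *quantum sets*, which are dual to products of matrix algebras [K2].

### New results

Let $\mathcal Z$ denote the Jiang–Su algebra.

**Theorem A.** *Suppose that $A$ contains a unital copy of $\mathcal Z$, and let $C$ range over the commutative C\*-subalgebras of $A$.*

1. *If a ring $R$ receives a compatible family of ring homomorphisms $\ell^\infty(\widehat C)\to R$, then $R=0$.*
2. *There is no compatible family of finitely additive probability measures defined on all subsets of the spaces $\widehat C$.*

*In particular, every functor from C\*-algebras to rings that extends $C(X)\mapsto\ell^\infty(X)$ sends $A$ to zero.*

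The hypothesis holds for:

- all $\mathcal Z$-stable algebras, including the CAR algebra $M_{2^\infty}$;
- all algebras of real rank zero with no nonzero finite-dimensional representation [ER], including $B(H)$, all other infinite-dimensional factors, the Cuntz algebras and the irrational rotation algebras;
- $C_r^*(\Gamma)$ whenever $\Gamma$ contains a nonabelian free group (Robert; see [TW, Proposition 4.2]).

Thus Question 2.6 has a negative answer. Replacing suprema by another notion of infinite summation, as proposed in [HR, §5], cannot help. Part (2) says that the spectral measures of a state on the CAR algebra, even the trace, never extend compatibly to nonmeasurable sets. For commutative algebras such extensions always exist, by Hahn–Banach.

Classically, the underlying set functor is adjoint to Stone–Čech compactification. The next theorem determines how far this adjunction can be extended, which settles Kornell's form of the problem.

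**Theorem B.** *Let $\mathbf D$ be any category, and let $U:\mathbf D\to\mathbf{Cstar}$ have a left adjoint $L$. Suppose that $F=UL$, with the unit $\eta$ of the adjunction, is a functorial discretization. Then every algebra $U(D)$ is RFD. Moreover:*

1. *$F(A)\ne0$ only if $A$ has a nonzero finite-dimensional representation;*
2. *$\eta_A$ is injective only if $A$ is RFD;*
3. *$\eta_A$ is faithful only if every irreducible representation of $A$ is finite-dimensional.*

*The category of products of matrix algebras with normal $*$-homomorphisms satisfies the hypothesis. For this category, all three conditions are also sufficient.*

Without assuming an adjunction, we prove the following.

**Theorem C.**

1. *A C\*-algebra with a faithful compatible discretization is of type I.*
2. *A von Neumann algebra has an injective compatible discretization if and only if it is finite of type I.*
3. *There is a separable type I C\*-algebra with no injective compatible discretization.*

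Reyes has raised the corresponding problem for the Zariski spectrum [R2, §1.1]. The next theorem applies to any theory of noncommutative sets that has functorial rings of functions.

**Theorem D.** *Let $K$ be a field of characteristic different from $2$. Let $F$ be a functor from $K$-algebras to rings whose restriction to commutative algebras is isomorphic to $C\mapsto K^{\operatorname{Spec}C}$. Then $F$ vanishes on every algebra containing the algebraic tensor product $\bigotimes_{n\ge1}M_2(K)$. In particular, it vanishes on $\operatorname{End}_K(V)$ for infinite-dimensional $V$.*

### Method

The proof combines two paradoxical decompositions. First, if the momentum of a quantum system is known exactly, its position distribution is invariant under shears. Shears generate a paradoxical action, as in von Neumann's paradox in the plane. Hence no set on which momentum is a function of classical data can carry nearly all the mass. Second, in the manner of infinite hat puzzles [HT], we cover one spectrum by such sets, with every point missing at most one of them. The Mermin–Peres square [Me] and Gleason's theorem [Gl] allow us to argue using only commutative subalgebras.

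## 2. The paradox for a sequence of matrix algebras

### Systems

For a set $X$, let $\mathcal S(X)$ be the ring of bounded functions $X\to\mathbb Z$. A *system* on a C\*-algebra is a compatible family of additive maps $\Phi_C:\mathcal S(\widehat C)\to R$ of one of two kinds.

- **Multiplicative:** $R$ is a ring in which $2$ is invertible, and each $\Phi_C$ is multiplicative.
- **Positive:** $R=\mathbb R$, and $\Phi_C(f)\ge0$ whenever $f\ge0$.

These maps need not be unital. By compatibility we may omit the subscript $C$ and identify a function with its pullbacks.

A set $S$ is *null* if $\Phi(1_S)=0$. Subsets, preimages and finite unions of null sets are null. A system is zero exactly when $\Phi(1)=0$. A nonzero system can be *normalized* so that $\Phi(1)=1\neq 0$, by rescaling or by replacing $R$ with $\Phi(1)R\Phi(1)$.

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. For sequences of sets, groups or maps, dropping the index $n$ denotes the ultraproduct along $\mathcal U$.

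Let $(B_n)$ be a sequence of matrix algebras. A *context* is a sequence $\mathbf C=(C_n)$ of commutative $*$-subalgebras $C_n\subseteq B_n$. Put
$$X(\mathbf C)=\prod\nolimits_{\mathcal U}\widehat{C_n}.$$
A termwise inclusion $\mathbf C\subseteq\mathbf D$ gives a restriction map $X(\mathbf D)\to X(\mathbf C)$. A *system on $(B_n)$* is defined as above, with the sets $X(\mathbf C)$ in place of spectra.

A bounded sequence of elements $a_n\in C_n$ with integer spectra defines the function $x\mapsto\lim_{\mathcal U}x_n(a_n)$ in $\mathcal S(X(\mathbf C))$. This assignment respects sums, products and inclusions of contexts. We use the same letter for the sequence and the function. A *symmetry* is a sequence of self-adjoint unitaries. Relations between sequences are understood termwise.

The aim of this section is to prove the following.

**Proposition 2.1.** *There are positive integers $d_n$ such that every system on $(M_{d_n})$ is zero.*

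### Anticommutation

We use Gleason's theorem in this form: for $d\ge3$, every nonnegative, orthogonally additive function on the projections of $M_d$ extends to a positive linear functional.

**Lemma 2.2.** *Let $\Phi$ be a normalized system on $(B_n)$. Let $u,z,u',z'$ be symmetries commuting with a context $\mathbf C$. Suppose that $uz=-zu$, that $u'z'=-z'u'$, and that $u,z$ commute with $u',z'$. Let $\alpha,\beta:X(\mathbf C)\to\{\pm1\}$ be arbitrary functions.*

1. *If $\Phi$ is multiplicative, then $\Phi(\alpha u)$ and $\Phi(\beta z)$ anticommute.*
2. *If $\Phi$ is positive, then $\Phi(\alpha u)^2+\Phi(\beta z)^2\le1$.*

Here $\alpha u$ is formed in the context generated by $\mathbf C$ and $u$, and similarly for $\beta z$.

*Proof.* (1) This is the magic square computation; compare [CLS]. Let $a,b,a',b'$ be the images of $u,z,u',z'$. Commuting symmetries lie in a common context. Thus these four elements are involutions, and $a,b$ commute with $a',b'$.

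The symmetries $uu'$ and $zz'$ commute, as do $zu'$ and $uz'$, and
$$(uu')(zz')=-(zu')(uz').$$
Applying $\Phi$ gives $ab\,a'b'=-ba\,a'b'$, so $ab=-ba$. Finally, $\Phi(\alpha)$ and $\Phi(\beta)$ commute with each other and with $a$ and $b$.

(2) The four symmetries determine unital embeddings $\iota_n:M_2\otimes M_2\to B_n$ commuting with $C_n$. There are fixed anticommuting self-adjoint unitaries $u_0,z_0\in M_4$ with $\iota_n(u_0)=u_n$ and $\iota_n(z_0)=z_n$.

For $S\subseteq X(\mathbf C)$, the function $p\mapsto\Phi(1_S\,\iota(p))$ on the projections of $M_4$ is nonnegative and orthogonally additive. It therefore extends to a positive functional $\rho_S$ of norm $\Phi(1_S)$.

Partition $X(\mathbf C)$ into four sets $S$ on which $\alpha$ and $\beta$ are constant. For real $\lambda,\mu$ we obtain
$$\lambda\Phi(\alpha u)+\mu\Phi(\beta z)=\sum_S\rho_S(\pm\lambda u_0\pm\mu z_0)\le\sqrt{\lambda^2+\mu^2},$$
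because $(\pm\lambda u_0\pm\mu z_0)^2=\lambda^2+\mu^2$. This proves (2). ∎

### Three paradoxical shears

Consider the free associative algebra $\mathbb F_2\langle t_1,t_2,t_3\rangle$ modulo the elements $t_j^2$ and all words of length greater than $n$. It has a basis consisting of the words of length at most $n$ with no two adjacent letters equal. Let $V_n$ be the span of the nonempty words. For $j=1,2,3$ define
$$W_{j,n}=\{v\in V_n:t_jv=0\},\qquad \tau_{j,n}(v)=t_j+t_jv,\qquad \sigma_{j,n}(v)=v+\tau_{j,n}(v).$$
The map $\tau_{j,n}$ takes values in $W_{j,n}$ and is constant on cosets of $W_{j,n}$. Thus $\sigma_{j,n}$ is an involution that acts on each coset by a translation.

Let $z_{j,n}(v)$ be $1$ or $-1$ according as the coefficient of $t_j$ in $v$ is $0$ or $1$. Since $t_jv$ has no linear term,
$$z_{j,n}\circ\sigma_{j,n}=-z_{j,n}.$$

**Lemma 2.3.** *On $V=\prod_{\mathcal U}V_n$ there are functions $s_1,s_2,s_3:V\to\{\pm1\}$ such that*
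$$s_j\circ\sigma_j=-s_j,\qquad s_1+s_2+s_3=1.$$

*Proof.* We have $1+\sigma_{j,n}(v)=(1+t_j)(1+v)$, and $1+v$ is invertible because $v$ is nilpotent. Suppose that $1\le m\le n$ and that adjacent indices in $j_1,\dots,j_m$ differ. Then
$$(1+t_{j_1})\cdots(1+t_{j_m})\ne1,$$
since its part of degree $m$ is $t_{j_1}\cdots t_{j_m}$. Hence $\sigma_{j_1,n}\cdots\sigma_{j_m,n}$ has no fixed point.

It follows that the $\sigma_j$ define a free action of $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ on $V$. Each orbit, with edges $\{v,\sigma_jv\}$, is a $3$-regular tree. Choose an end of each tree and orient all edges towards it. Put $s_j(v)=-1$ if the edge $\{v,\sigma_jv\}$ leaves $v$, and $s_j(v)=1$ otherwise. Exactly one edge leaves each vertex, so both identities hold. ∎

### Momentum cannot be predicted

Let $G_n=\operatorname{Hom}(V_n,\{\pm1\})$, let $Y_n$ be any nonempty finite sets, and put
$$B_n=B\big(\ell^2(Y_n)\otimes\ell^2(V_n)\otimes\mathbb C^2\big).$$
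Write $T_v$ for translation by $v$ on $\ell^2(V_n)$. Let $\mathbf P$ be the context generated by the functions on $Y_n$ and all these translations. Then $X(\mathbf P)=Y\times G$.

**Lemma 2.4.** *Let $\Phi$ be a normalized system on $(B_n)$. Let $f:Y\to G$ be any function, and let $g\in\mathcal S(X(\mathbf P))$ be the indicator of its graph. Then $\Phi(g)=0$ in the multiplicative case, and $\Phi(g)\le35/36$ in the positive case.*

*Proof.* Fix $j$ and omit it from $W,\tau,\sigma,z$. Put $W^*=\prod_{\mathcal U}\operatorname{Hom}(W_n,\{\pm1\})$. We use six contexts. Each is generated by the functions on $Y_n$ together with the listed operators on $\ell^2(V_n)$, where functions act by multiplication.

| Context | Operators on $\ell^2(V_n)$ | Set $X(\cdot)$ |
|---|---|---|
| $\mathbf P$ | all translations | $Y\times G$ |
| $\mathbf P'$ | translations by $W_n$ | $Y\times W^*$ |
| $\mathbf D$ | translations by $W_n$, and functions on $V_n/W_n$ | $Y\times W^*\times V/W$ |
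| $\mathbf Q'$ | functions on $V_n/W_n$ | $Y\times V/W$ |
| $\mathbf C$ | $\sigma_n$-invariant functions | $Y\times V/\sigma$ |
| $\mathbf Q$ | all functions | $Y\times V$ |

They satisfy
$$\mathbf P\supseteq\mathbf P'\subseteq\mathbf D\supseteq\mathbf Q'\subseteq\mathbf C\subseteq\mathbf Q,$$
and $\mathbf P$ and $\mathbf Q$ do not depend on $j$.

Let $u_n$ be the permutation operator of $\sigma_n$. Then
$$u_n=\sum_{c\in V_n/W_n}T_{\tau_n(c)}1_c .$$
So $u$ belongs to $\mathbf D$, where it is the function $(y,\xi,c)\mapsto\langle\xi,\tau(c)\rangle$. Here $\langle\xi,w\rangle=\lim_{\mathcal U}\xi_n(w_n)$.

Define $\alpha(y,c)=\langle f(y),\tau(c)\rangle$ on $X(\mathbf Q')$. Let $g'$ be the indicator of the image of the graph of $f$ under the restriction map $X(\mathbf P)\to X(\mathbf P')$. Then
$$g'g=g\ \text{ on }X(\mathbf P),\qquad \alpha u\,g'=g'\ \text{ on }X(\mathbf D).\tag{1}$$

The function $\beta=s_jz$ is $\sigma$-invariant, so it is a function on $X(\mathbf C)$, and $\beta z=s_j$ on $X(\mathbf Q)$. The symmetries $u$ and $z$ anticommute, and both commute with $\mathbf C$. Thus Lemma 2.2 applies to $\alpha u$ and $s_j$, with $u',z'$ two Pauli matrices on the factor $\mathbb C^2$. The value $\Phi(\alpha u)$ in that lemma agrees with the value computed in $\mathbf D$, because $\alpha u$ is already defined in the context generated by $\mathbf Q'$ and $u$.

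*Multiplicative case.* Put $\gamma=\Phi(g)$ and $w=\Phi(\alpha u)$. By (1),
$$w\gamma=w\Phi(g')\gamma=\Phi(g')\gamma=\gamma,$$
and likewise $\gamma w=\gamma$. Lemma 2.2 gives
$$\gamma\Phi(s_j)\gamma=\gamma w\Phi(s_j)\gamma=-\gamma\Phi(s_j)w\gamma=-\gamma\Phi(s_j)\gamma.$$
Hence $\gamma\Phi(s_j)\gamma=0$. Summing over $j$ and using $s_1+s_2+s_3=1$ gives $\gamma=\gamma^2=0$.

*Positive case.* Put $\varepsilon=1-\Phi(g)$. We may assume that $\varepsilon\le1/2$. By (1), we have $g'\ge g$ and $\alpha u\ge2g'-1$. So $\Phi(\alpha u)\ge1-2\varepsilon$, and Lemma 2.2 gives $\Phi(s_j)^2\le4\varepsilon$. Therefore
$$1=\sum_j\Phi(s_j)\le6\sqrt\varepsilon,$$
and $\varepsilon\ge1/36$. ∎

### Proof of Proposition 2.1

A free product of finitely many finite groups is residually finite. We can therefore choose a finite quotient $\Omega_n$ of the free product of $37$ copies of $G_n$ in which every reduced word with between $1$ and $n$ syllables is nontrivial. In the ultraproduct $\Omega$, the resulting copies $G^{(1)},\dots,G^{(37)}$ of $G$ generate their free product $\Lambda$.

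Choose a representative of each left coset of $\Lambda$ in $\Omega$. Each $\omega\in\Omega$ is uniquely a representative followed by a reduced word. Let $S_i$ be the set of those $\omega$ whose word does not end in a syllable from $G^{(i)}$. Then:

- $S_i$ meets every left coset of $G^{(i)}$ exactly once;
- every point of $\Omega$ lies in at least $36$ of the sets $S_i$.

Put $d_n=2|\Omega_n|$ and identify $M_{d_n}$ with $B(\ell^2(\Omega_n)\otimes\mathbb C^2)$. The functions on $\Omega_n$ form a context whose associated set is $\Omega$. Suppose there is a normalized system $\Phi$.

Fix $i$. Choosing left coset representatives for the $i$-th copy of $G_n$ identifies $\Omega_n$ with $Y_n\times G_n$. The Fourier transform $\ell^2(G_n)\cong\ell^2(V_n)$ then carries our context to the context $\mathbf P$ of Lemma 2.4. Under this identification, $S_i$ is the graph of a function $Y\to G$.

In the multiplicative case, every $S_i$ is therefore null. This is impossible, since $S_1\cup S_2=\Omega$. In the positive case,
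$$36\le\sum_{i=1}^{37}\Phi(1_{S_i})\le\frac{37\cdot35}{36}<36,$$
which is also impossible. ∎

## 3. Proofs of Theorems A and D

Call a positive linear map $\psi:M_N\to A$, not necessarily unital, *order zero* if
$$\psi(a)\psi(b)=\psi(1)\psi(ab)\qquad(a,b\in M_N).$$
Such a map takes commuting elements to commuting elements. Its composite with a possibly nonunital $*$-homomorphism into $M_N$ is again order zero.

**Proposition 3.1.** *Let $\psi_n:M_{N_n}\to A$ be order zero maps with mutually commuting ranges, where $N_n\to\infty$. Put $h_n=\psi_n(1)$ and $C_0=C^*(1,h_1,h_2,\dots)$. Then the set*
$$\{x\in\widehat{C_0}:x(h_n)>0\text{ for all }n\}$$
*is null for every system $\Phi$ on $A$.*

*Proof.* First suppose that $N_n=d_n$. We show that the larger set
$$T=\{x\in\widehat{C_0}:x(h_n)>0\text{ for }\mathcal U\text{-almost all }n\}$$
is null.

For a context $\mathbf C$, let $C^\sharp\subseteq A$ be the C\*-algebra generated by $1$ and all the $\psi_n(C_n)$. It is commutative and contains $C_0$. Let $T_{\mathbf C}$ be the preimage of $T$ in its spectrum. For $x\in T_{\mathbf C}$ and almost all $n$, the formula
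$$x_n(a)=\frac{x(\psi_n(a))}{x(h_n)}$$
defines a character of $C_n$. This gives maps $r_{\mathbf C}:T_{\mathbf C}\to X(\mathbf C)$ that commute with restriction.

For $f\in\mathcal S(X(\mathbf C))$, extend $f\circ r_{\mathbf C}$ by zero and apply $\Phi_{C^\sharp}$. If $\mathbf C\subseteq\mathbf D$, then $T_{\mathbf D}$ is the preimage of $T_{\mathbf C}$, so the resulting maps are compatible. They form a system on $(M_{d_n})$ whose value at $1$ is $\Phi(1_T)$. By Proposition 2.1, this value is zero.

In general, pass to a subsequence so that $N_n\ge d_n$. This only enlarges the set in the statement. Write $N_n=m_nd_n+k_n$ with $0\le k_n<d_n$, and define maps $M_{d_n}\to M_{N_n}$ by
$$\iota_n(a)=\operatorname{diag}(a,\dots,a,0_{k_n}),\qquad \iota_n'(a)=\operatorname{diag}(0_{k_n},a,\dots,a).$$
The projections $\iota_n(1)$ and $\iota_n'(1)$ commute, and their sum is at least $1$.

Consider a character of the commutative algebra generated by $C_0$ and all the $\psi_n\iota_n(1)$ and $\psi_n\iota_n'(1)$. If it is positive on every $h_n$, then it is positive on $\psi_n\iota_n(1)$ for almost all $n$, or on $\psi_n\iota_n'(1)$ for almost all $n$. By the first part, each alternative defines a null set. ∎

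**Corollary 3.2.** *Let $e\in A$ be a projection such that $eAe$ contains a copy of $\mathcal Z$ with unit $e$. Then $\Phi(e)=0$ for every system on $A$. In particular, every compatible discretization of $A$ annihilates $e$.*

*Proof.* By [RW, Proposition 3.3], $\mathcal Z$ contains a unital copy of
$$\{f\in C([0,1],M_{2^\infty}\otimes M_{3^\infty}):f(0)\in M_{2^\infty}\otimes1,\ f(1)\in1\otimes M_{3^\infty}\}.$$
Let $t\in eAe$ be the coordinate function. Write $M_{3^\infty}=\bigotimes_nM_{3^n}$. The restrictions of $b\mapsto t(1\otimes b)$ to the tensor factors are order zero maps with commuting ranges, each taking $1$ to $t$. So $\{t>0\}$ is null.

Using $M_{2^\infty}$ instead shows that $\{e-t>0\}$ is null. These two subsets of the spectrum of $C^*(1,e,t)$ cover $\{e=1\}$. ∎

**Proof of Theorem A.** A ring receiving a unital homomorphism from $\ell^\infty(\widehat C)$ contains an inverse of $2$. So a family as in (1) restricts to a multiplicative system. A family as in (2) gives a positive system by integration. In both cases, apply Corollary 3.2 with $e=1$. For the last assertion, apply the functor to the inclusions $C\subseteq A$ to obtain a family as in (1). ∎

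**Proof of Theorem D.** The multiplicative case of Section 2 is purely algebraic. Over $K$, let a symmetry be a sequence of involutions, and let a context be a sequence of subalgebras generated by commuting involutions. Each such subalgebra is a finite product of copies of $K$.

All contexts used in the multiplicative proofs have this form. The Fourier transform used there is, up to a scalar, a matrix with entries $\pm1$ that is invertible over $K$. Hence those proofs show that every multiplicative system on $(M_{d_n}(K))$ is zero.

An algebra $A$ as in the theorem contains $\bigotimes_nM_{N_n}(K)$, where each $N_n\ge d_n$ is a power of $2$. The functor gives compatible unital homomorphisms $\mathcal S(\operatorname{Spec}C)\to F(A)$, and $2$ is invertible in $F(A)$.

Let $\iota_n,\iota_n'$ be as in Proposition 3.1. For a context $\mathbf C$, put
$$C^\sharp=\bigotimes_n\big(\iota_n(C_n)+K1\big).$$
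Its Zariski spectrum is the product of the finite spectra of the factors, so its points are $K$-valued characters. The construction in Proposition 3.1 shows that the set where $\iota_n(1)=1$ for almost all $n$ is null. The same holds for $\iota_n'$. These two sets cover the spectrum of the algebra generated by all the $\iota_n(1)$ and $\iota_n'(1)$. Thus $1=0$ in $F(A)$. ∎

## 4. Proof of Theorem B

We use three standard facts about real rank zero [BP]. It passes to hereditary subalgebras. Nonzero ideals contain nonzero projections. Projections in quotients lift to projections.

We also need a routine consequence of Loring's theorem that $C_0(0,1]\otimes M_N$ is projective [Lo, Theorem 10.2.1]. In this lemma and its applications, algebras and homomorphisms may be nonunital. Let $E_{ij}$ be the matrix units of $M_N$.

**Lemma 4.1.** *Let $\pi:B\to Q$ be a surjective $*$-homomorphism, and let $\theta:M_N\to Q$ be a $*$-homomorphism.*

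1. *If $\theta$ is unital, it has an order zero lift $\psi$ whose range commutes with a C\*-subalgebra $B'\subseteq B$ satisfying $\pi(B')=\theta(M_N)'\cap Q$.*
2. *If $B$ has real rank zero, then $\theta$ lifts to a $*$-homomorphism.*

*Proof.* By projectivity there is a $*$-homomorphism $\lambda:C_0(0,1]\otimes M_N\to B$ with $\pi\lambda(f\otimes x)=f(1)\theta(x)$. Choose positive contractions $a,b\in C_0(0,1]$ with $ab=b$ and $b(1)=1$. Then $\psi(x)=\lambda(a\otimes x)$ is an order zero lift of $\theta$.

Let $B_1$ be the hereditary subalgebra generated by $\lambda(b\otimes E_{11})$. It maps onto $\theta(E_{11})Q\theta(E_{11})$. Since $ab=b$, the formula
$$\kappa(E_{ij}\otimes y)=\psi(E_{i1})\,y\,\psi(E_{1j})$$
defines a $*$-homomorphism $M_N\otimes B_1\to B$, and
$$\psi(x)\kappa(1\otimes y)=\kappa(x\otimes y)=\kappa(1\otimes y)\psi(x).$$
For (1), take $B'=\kappa(1\otimes B_1)$. For (2), lift $\theta(E_{11})$ to a projection $q\in B_1$ and use $x\mapsto\kappa(x\otimes q)$. ∎

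**Proposition 4.2.** *If the identity map of a C\*-algebra $M$ is a compatible discretization, then $M$ is RFD.*

*Proof.* Let $\phi_C:\ell^\infty(\widehat C)\to M$ be the compatible family.

*Step 1: corners have finite-dimensional representations.* Every bounded real function is a uniform limit of real functions with finite range. Applying the $\phi_C$ shows that every self-adjoint element of $M$ is a limit of self-adjoint elements with finite spectrum. So $M$ has real rank zero.

Elliott and Rørdam [ER] proved that $\mathcal Z$ embeds unitally in every nonzero unital C\*-algebra of real rank zero with no nonzero finite-dimensional representation. By Corollary 3.2, every nonzero corner $eMe$ therefore has a finite-dimensional irreducible representation. Irreducible representations of a corner are compressions of irreducible representations of $M$. Hence:

$(\ast)$ For every nonzero projection $e\in M$ there is an irreducible representation $\pi$ of $M$ with $0<\operatorname{rank}\pi(e)<\infty$.

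*Step 2: orthogonal matrix algebras.* Suppose that $M$ is not RFD. Then some nonzero projection $p$ vanishes in every finite-dimensional representation. Let $I$ be the closed ideal it generates, and put
$$\Delta_n=\{\pi\in\widehat M:1\le\operatorname{rank}\pi(p)\le n\}.$$
This set is quasi-compact, because $\{\pi:\|\pi(p)\|\ge1\}$ is quasi-compact and $\pi\mapsto\operatorname{Tr}\pi(p)$ is lower semicontinuous [Di, 3.3.7 and 3.5.9]. Each $\pi\in\Delta_n$ is infinite-dimensional and maps $I$ onto the compact operators.

We construct $*$-homomorphisms $\theta_n:M_{2^n}\to I$, possibly zero, with two properties:

- the projections $q_0=p$ and $q_n=\theta_n(1)$, for $n\ge1$, are mutually orthogonal;
- $\pi(q_n)\ne0$ for every $\pi\in\Delta_n$.

Given $s=q_0+\dots+q_{n-1}$, put $B=(1-s)I(1-s)$. For a $*$-homomorphism $\theta:M_{2^n}\to B$, let $O(\theta)$ be the open set $\{\pi\in\widehat M:\pi\theta\ne0\}$. If $\pi\in\Delta_n$, then $\pi(s)$ has finite rank, so $\pi(B)$ contains a copy of $M_{2^n}$. By Lemma 4.1(2), the sets $O(\theta)$ cover $\Delta_n$.

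These sets are also upward directed. Given $\theta$ and $\theta'$, let $J$ be the closed ideal of $B$ generated by $q=\theta(1)$. The algebra $(1-q)B(1-q)$ maps onto $B/J$. So $\theta'$ modulo $J$ lifts to a $*$-homomorphism $\theta''$ into this algebra. Then $\theta+\theta''$ is a $*$-homomorphism, and
$$O(\theta+\theta'')\supseteq O(\theta)\cup O(\theta').$$
By quasi-compactness, a single set $O(\theta_n)$ contains $\Delta_n$.

*Step 3: the contradiction.* For mutually orthogonal projections $r_n\in M$, define a projection $\sum^\phi_n r_n\in M$ as follows. Take their pointwise sum on the spectrum of any commutative subalgebra $C$ containing them, and apply $\phi_C$. By compatibility, the result does not depend on $C$.

Put $e=\sum^\phi_{n\ge0}q_n$. Then $e\ge q_n$ for every $n$, and in particular $e\ne0$. Choose $\pi$ as in $(\ast)$.

If $\pi(p)\ne0$, then $\pi\in\Delta_n$ for all large $n$. This gives $\operatorname{rank}\pi(e)\ge\operatorname{rank}\pi(q_n)\ge2^n$ for all large $n$, which is impossible. So $\pi(I)=0$.

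Fix $k\ge2$, and embed $M_{2^k}$ unitally in $M_{2^n}$ for each $n\ge k$. For a projection $x\in M_{2^k}$ put
$$m(x)=\operatorname{rank}\pi\Big(\sum\nolimits^\phi_{n\ge k}\theta_n(x)\Big).$$
This function is orthogonally additive. Moreover $m(1)=\operatorname{rank}\pi(e)$, since $\pi$ annihilates $q_0,\dots,q_{k-1}$. By Gleason's theorem $m$ is continuous. Being integer-valued, it is constant on the connected set of rank-one projections.

Thus $2^k$ divides the positive integer $\operatorname{rank}\pi(e)$ for every $k\geq 2$, a contradiction. ∎

**Proof of Theorem B.** Let $M=U(D)$. The counit of the adjunction gives a $*$-homomorphism $\epsilon:F(M)\to M$ with $\epsilon\eta_M=\mathrm{id}_M$. Composing the compatible discretization $\eta_M$ with $\epsilon$ shows that $\mathrm{id}_M$ is a compatible discretization. So $M$ is RFD. In particular every $F(A)$ is RFD, which gives (1) and (2).

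Suppose that $\eta_A$ is faithful. Let $a\in A$, put $C=C^*(1,a^*a)$, and let $x\in\widehat C$ satisfy $x(a^*a)=\|a\|^2$. The projection $\phi_C(1_{\{x\}})$ is nonzero, so some finite-dimensional representation $\rho$ of $F(A)$ does not annihilate it. Then $\|\rho\eta_A(a)\|=\|a\|$.

Thus every element of $A$ attains its norm in a finite-dimensional representation. Courtney and Shulman [CS, Theorem 4.4] proved that this holds exactly when all irreducible representations are finite-dimensional. This gives (3).

Finally, let $\mathbf D$ consist of products of matrix algebras with normal $*$-homomorphisms. Put $L(A)=\prod_\pi B(H_\pi)$, the product over the equivalence classes of finite-dimensional irreducible representations. This is the profinite completion of [HR]. The image of $A$ is weak\* dense, and every finite-dimensional representation of $A$ extends to a normal representation of $L(A)$. Hence $L$ is left adjoint to the forgetful functor, and $L(C(X))=\ell^\infty(X)$ naturally.

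Sufficiency in (1) and (2) is immediate. For (3), extend $x\in\widehat C$ to a pure state of $A$. In its finite-dimensional GNS representation, $\phi_C(1_{\{x\}})$ is the projection onto the $x$-eigenspace of $C$, which contains the cyclic vector. Every nonzero ideal of $\ell^\infty(\widehat C)$ contains some $1_{\{x\}}$, so $\phi_C$ is injective. ∎

## 5. Proof of Theorem C

**(1)** Suppose that $A$ is not of type I. By the theorem of Glimm and Sakai [Pe, §6.7], some possibly nonunital C\*-subalgebra $B\subseteq A$ has a surjection $\pi$ onto $M_{2^\infty}=\bigotimes_nM_{2^n}$.

Apply Lemma 4.1(1) to the first tensor factor. Then apply it within $B'$ to the second factor, and continue. We obtain order zero maps $\psi_n:M_{2^n}\to B$ with mutually commuting ranges and $\pi\psi_n(1)=1$.

The restriction of $\pi$ yields a character $x$ of $C_0=C^*(1,\psi_1(1),\psi_2(1),\dots)$ with $x(\psi_n(1))=1$ for every $n$. By Proposition 3.1, every compatible discretization satisfies $\phi_{C_0}(1_{\{x\}})=0$. So none is faithful.

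**(2)** A finite type I von Neumann algebra is a product of algebras $M_n(C(X_n))$. It is RFD, so it embeds in its profinite completion.

In any other von Neumann algebra, the complement of the finite type I summand is nonzero. Repeatedly halving its unit shows that this complement contains $M_{2^\infty}$, and hence $\mathcal Z$, unitally. By Corollary 3.2, every compatible discretization annihilates it.

**(3)** Let $\mathbb T=\mathbb R/\mathbb Z$. We first find smooth maps $f_1,f_2,f_3:\mathbb T^2\to\mathbb T$ such that:

- each pair $(f_i,f_j)$ with $i\ne j$ is a diffeomorphism of $\mathbb T^2$;
- $\sum_j|f_j(S)|\ge|S|$ for every finite set $S\subseteq\mathbb T^2$.

The first condition is open, and it holds for $(x,y,x+y)$. For the second, fix $m$ and three partitions $\mathcal P_j$ of $\{1,\dots,m\}$. Consider the requirement that $f_j(p_a)=f_j(p_b)$ whenever $a,b$ lie in one block of $\mathcal P_j$. It says that $(f(p_1),\dots,f(p_m))$ lies in a subtorus of $(\mathbb T^3)^m$ of codimension $3m-\sum_j|\mathcal P_j|$.

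If $\sum_j|\mathcal P_j|<m$, this codimension exceeds $2m$. By multijet transversality [GG, II.4.13], for a residual set of maps $f$ no $m$ distinct points satisfy the requirement. There are only countably many such requirements, so suitable maps exist.

Hall's marriage theorem, for infinite families of finite sets, now gives distinct representatives for the sets $\{(j,f_j(p)):j=1,2,3\}$, where $p\in\mathbb T^2$. Equivalently, there is a partition
$$\mathbb T^2=S_1\sqcup S_2\sqcup S_3$$
with $f_j$ injective on $S_j$.

Let $e_j$ be the projection of $L^2(\mathbb T^2)$ onto the functions of $f_j$. Let $A$ be the separable C\*-algebra generated by $C=C(\mathbb T^2)$, the $e_j$, and the compact operators $\mathcal K$. Put $C_j=\{g\circ f_j:g\in C(\mathbb T)\}$.

The projection $e_j$ averages along the fibres of $f_j$ against a smooth positive density. It commutes with $C_j$, and $e_jae_j\in C_je_j$ for $a\in C$. For $i\ne j$, the coordinates $(f_i,f_j)$ show that $e_iae_j$ has a continuous integral kernel, so it is compact. Hence $e_j(A/\mathcal K)e_j$ is commutative.

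An irreducible representation of $A$ is therefore nonzero on $\mathcal K$, or takes some $e_j$ to a rank-one projection, or is one-dimensional. In every case its image contains the compact operators. So $A$ is of type I.

Let $\phi$ be a compatible discretization of $A$. Fix $j$ and $\varepsilon>0$. Choose nonnegative functions $a_1,\dots,a_m\in C$ such that the sets $\{a_l=1\}$ cover $\mathbb T^2$, with supports so small that $\|e_ja_le_j\|\le\varepsilon$. Since $f_j$ is injective on $S_j$, there is a partition $\mathbb T=\bigsqcup_lT_l$ with
$$1_{S_j}\le\sum_l(1_{T_l}\circ f_j)\,a_l.$$
The projections $b_l=\phi_{C_j}(1_{T_l})$ sum to $1$. By compatibility, they commute with $\phi(e_j)$ and with $\phi(C)$. Thus
$$0\le\phi(e_j)\phi_C(1_{S_j})\phi(e_j)\le\sum_lb_l\,\phi(e_ja_le_j)\le\varepsilon .$$
Since $\varepsilon$ is arbitrary, $\phi(e_j)\phi_C(1_{S_j})\phi(e_j)=0$.

The rank-one projection $p$ onto the constant functions lies below every $e_j$. Therefore
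$$\phi(p)=\sum_j\phi(p)\phi_C(1_{S_j})\phi(p)=0,$$
and $\phi$ is not injective. ∎

**A remaining question.** Some simple infinite-dimensional C\*-algebras contain no unital copy of $\mathcal Z$ [DHTW]. They have no faithful compatible discretization, by Theorem C, and every functor in Theorem B annihilates them. I do not know whether one of them can have a nonzero compatible discretization.
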